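\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\DC}{DC}
\DeclareMathOperator{\DL}{DL}
\DeclareMathOperator{\DD}{DD}
\DeclareMathOperator{\mult}{mult}

\title{Higher-Order Distance Loci of Generic Maps: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

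\begin{document}

\begin{abstract}
Di Rocco, Rose and Sodomaco computed the $k$th-order distance degree of a generic map $\P^m\to\P^n$ given by forms of degree $d$. Their theorem also states that, for every quadric transversal to the image, the distance correspondence is birational to the distance locus. We give a short, direct proof, which uses no polar classes, no tensor eigenvectors and no deformation of the quadric.

The degree is one Chern number on $\P^m$. Birationality is read off from a single fiber, lying over the $k$th dual variety, with a separate elementary argument for curves. We also settle the boundary orders $k\in\{0,1,d\}$, where the original statement needs a correction.
\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection*{Motivation and Background}
A point of a variety is critical for the distance from a data point when its normal space contains that data point. The number of such points for generic data is the {\em Euclidean distance degree} of \cite{DHOST}. The geometry of the family of normal spaces was studied by Catanese and Trifogli \cite{CT}, and Piene \cite{Piene22} extended the construction from tangent spaces to osculating spaces. The resulting higher-order normal spaces usually sweep out a proper subvariety of the ambient space.

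Di Rocco, Rose and Sodomaco \cite{DRS} treat this subvariety as a data locus. For a generic polynomial map, their main theorem gives its degree and the number of normal spaces through its generic point. The purpose of this note is a simpler proof of that theorem. Related distance problems, for discriminants and osculating varieties, are studied in \cite{KMP}.

\subsection*{Geometric Setup and State of the Art}
Let $V=\C^{n+1}$ carry a nondegenerate symmetric bilinear form $\langle\,,\rangle$, with quadratic form $q$ and quadric $Q\subseteq\P^n=\P(V)$. Let $f\colon\P^m\to\P^n$ be a morphism. The {\em osculating space} $\T_p^k(f)$ is spanned by the derivatives of $f$ at $p$ of order at most $k$. Its dimension is maximal on a dense open set $X_k^\circ\subseteq\P^m$, and this maximum is the {\em generic $k$-osculating dimension}. The {\em normal space} $\N_p^k(f,Q)$ is the span of $f(p)$ and $\T_p^k(f)^\perp$.

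The {\em distance correspondence} of order $k$ is
\[
\DC_k(f,Q)\coloneqq\overline{\{(f(p),[u])\mid p\in X_k^\circ,\ [u]\in\N_p^k(f,Q)\}}\subseteq\P^n\times\P^n\,.
\]
In \cite{DRS} the condition is imposed on the gradient $2(v-u)$ of the squared distance, where $[v]=f(p)$. This is equivalent, since $[v]\in\N_p^k(f,Q)$. The second projection $\varphi_{2,k}$ maps $\DC_k(f,Q)$ onto the {\em distance locus} $\DL_k(f,Q)$. When it is generically finite, the {\em distance degree} is
\[
\DD_k(f,Q)\coloneqq\deg\DL_k(f,Q)\cdot\deg\varphi_{2,k}\,.
\]
The quadric $Q$ is {\em transversal} to $f(\P^m)$ if it cuts out a smooth divisor that avoids the singular locus of $f(\P^m)$.

The original proof of \cite[Theorem 1.1]{DRS} is the only one known to us. It has four stages.
\begin{itemize}
\item Following Piene, the distance degree is written as a sum of higher-order polar degrees and evaluated for the Veronese embedding \cite[Section 4]{DRS}.
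\item For the Bombieri-Weyl quadric, critical points are identified with higher-order eigenvectors, and a tensor with only one of them is constructed \cite[Section 5]{DRS}.
\item This quadric is deformed to a generic one, with a separate argument for $(m,k)=(1,d-1)$ \cite[Section 5.1]{DRS}.
\item The result is carried along a generic projection, by extending the quadric and comparing polar degrees and distance loci \cite[Section 5.2]{DRS}.
\end{itemize}

\subsection*{Main Results}
We work throughout with the given map and the given quadric. The following statement is proved in Section \ref{sec: proof}.

\begin{theorem}\label{thm: main}
Let $m,d\ge1$ and $0\le k\le d$. Put $r=\binom{m+k}{k}$ and assume that $n\ge r$. Let $f\colon\P^m\to\P^n$ be given by $n+1$ generic forms of degree $d$. Then the generic $k$-osculating dimension of $f$ is $r-1$. Moreover, the following holds for every nonsingular quadric $Q$ transversal to $f(\P^m)$.
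\begin{enumerate}
\item If $k\ge1$, then $\varphi_{2,k}$ is generically finite and
\begin{equation}\label{eq: formula}
\DD_k(f,Q)=\sum_{i=0}^m\binom{r}{i}(d-k)^id^{m-i}\,.
\end{equation}
\item If $2\le k<d$, then $\varphi_{2,k}$ is birational. Hence $\deg\DL_k(f,Q)=\DD_k(f,Q)$.
\item Let $k=d$, and let $L$ be the linear span of $f(\P^m)$. Then $\deg\varphi_{2,k}$ is the degree with which the projection from $L^\perp$ maps $f(\P^m)$ onto its image. In particular, the conclusion of \textup{(2)} holds whenever $L\cap L^\perp=\emptyset$.
\end{enumerate}
\end{theorem}

The genericity required of $f$ does not depend on $Q$. As printed, \cite[Theorem 1.1]{DRS} asserts birationality for all $0\le k\le d$. Theorem \ref{thm: main} proves this in every case in which it is true. It fails for $k=0$ and for $k=1<d$, see Remark \ref{rem: low order}. For $k=d$ it can fail for special complex quadrics, as the example below shows. It does hold for $k=d$ if $f$ is real and $q$ is positive definite, or if $Q$ is fixed before $f$ is chosen, because then $L\cap L^\perp=\emptyset$.

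To prove (1), we write the correspondence as the zero scheme of a section of a vector bundle on $\P^m\times\P^n$. This is the analogue, for a transversal quadric, of the degeneracy locus used for the Bombieri-Weyl quadric in \cite[Section 5]{DRS}. The splitting of the normal spaces on which it rests comes from \cite[Section 3]{CT} and \cite[Section 4]{Piene22}.

The idea for (2) is to test birationality at a data point orthogonal to an osculating space. Such data points form the $k$th dual variety of \cite{Piene83}, and they come from a divisor $W$ in the correspondence. For $k\ge2$, the ramification along $W$ does not depend on $Q$. A second component over the dual variety would have to meet $W$ in codimension one, and for $m\ge2$ a count of coefficients rules this out. The meeting is forced by the diagonal of $\P^m\times\P^m$, a device familiar from the work of Fulton and Hansen \cite{FH}. Their connectedness theorem is not needed, and neither is any result of \cite{DRS} or \cite{Piene22}.

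\subsection*{Illustrative Example}
Take $m=1$, $k=d=2$ and $n=3$, so that \eqref{eq: formula} equals $2$. In suitable coordinates, a generic map is $f=[x_0^2:x_0x_1:x_1^2:0]$. Every second osculating space is the plane $L=\{u_3=0\}$, and the normal spaces are the lines joining the conic to the point $L^\perp$.

For $q=u_0^2+u_1^2+u_2^2+u_3^2$ we have $L^\perp=[0:0:0:1]$. The distance locus is the cone $u_0u_2=u_1^2$, and $\varphi_{2,2}$ is birational. The nonsingular quadric given by $q=u_0^2+u_2^2+2u_1u_3$ is also transversal, since $q(f)=x_0^4+x_1^4$. Now $L^\perp=[0:1:0:0]$ lies in $L$, and the points $[x_0:\pm x_1]$ have the same normal line. The distance locus is the plane $L$, and $\deg\varphi_{2,2}=2$.

\section{Osculating spaces of generic maps}

{\bf Notation.} Let $R=\C[x_0,\dots,x_m]_d$ and $r_j=\binom{m+j}{j}$, so that $r=r_k$. We also write $f$ for the $V$-valued form $(f_0,\dots,f_n)$, and for its restriction to an affine chart of $\P^m$. For $u\in V$, put $g_u\coloneqq\langle u,f\rangle\in R$. The derivatives of $g_u$ are the products of $u$ with the derivatives of $f$. Hence $\T_p^j(f)^\perp=\P(K_p^j)$, where
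\[
K_p^j\coloneqq\{u\in V\mid\mult_pg_u>j\}\,.
\]
Here the zero form has infinite multiplicity. We set $W_j\coloneqq\{(p,[u])\in\P^m\times\P^n\mid u\in K_p^j\}$, and we abbreviate $K_p=K_p^k$ and $W=W_k$.

We begin with a statement of Bertini type.

\begin{lemma}\label{lem: bertini}
Let $\Sigma\subseteq\P^m\times R$ be a constructible set of codimension at least $c$, invariant under scaling of $R$ by $\C^*$. For generic $f$ and every nonsingular $Q$, the set
\[
\Sigma_f\coloneqq\{(p,[u])\in\P^m\times\P^n\mid(p,g_u)\in\Sigma\}
\]
has dimension at most $m+n-c$. If $\Sigma$ is a smooth variety of codimension $c$, then $\Sigma_f$ is empty or smooth of pure dimension $m+n-c$.
\end{lemma}
\begin{proof}
Changing $Q$ only moves $\Sigma_f$ by an automorphism of $\P^n$, so we may assume that $g_u=\sum u_if_i$. Let $f$ vary in $R^{n+1}$. On the chart $u_i=1$ we can use $g_u$ as a coordinate in place of $f_i$. Thus the set of triples $(p,[u],f)$ with $(p,g_u)\in\Sigma$ is locally the product of $\Sigma$ and an affine space, and it has the same codimension as $\Sigma$. Apply the theorem on fiber dimensions and generic smoothness to its projection to $R^{n+1}$.
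\end{proof}

From now on, $f$ is generic and $n\ge r$.

\begin{corollary}\label{cor: W}
Let $0\le j\le d$ and $n+1\ge r_j$. Then $\dim K_p^j=n+1-r_j$ for generic $p$. If $n\ge r_j$, then $W_j$ is irreducible of dimension $m+n-r_j$ and maps onto $\P^m$. If $n\ge r_j$ and $m=1$, then $\dim K_p^j=n+1-r_j$ for all $p$.
\end{corollary}
\begin{proof}
The pairs $(p,g)$ with $\mult_pg>j$ form a subbundle of corank $r_j$ in $\P^m\times R$. So $\dim K_p^j\ge n+1-r_j$ for all $p$, and by Lemma \ref{lem: bertini} the set $W_j$ is empty or smooth of pure dimension $m+n-r_j$. This gives the first claim. If $n\ge r_j$, all fibers of $W_j\to\P^m$ are nonempty projective spaces. Then $W_j$ is connected and smooth, hence irreducible. For $m=1$, a fiber of larger dimension than the generic one would be all of $W_j$, which is impossible.
\end{proof}

\begin{definition}\label{def: special}
Let $g\in R$ satisfy $\mult_pg>k$, and let $G$ be the term of degree $k+1$ in its Taylor expansion at $p$. The pair $(p,g)$ is {\em special} if
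\begin{enumerate}
\item[(a)] $\partial_\xi G=0$ for some nonzero $\xi\in\C^m$, or
\item[(b)] $\mult_{p'}g>k$ for some $p'\ne p$.
\end{enumerate}
We denote by $B\subseteq W$ the set of points $(p,[u])$ such that $(p,g_u)$ is special.
\end{definition}

For $k=1$, these are the conditions that describe the singular locus of the discriminant, see \cite[Section 2]{KMP}. In higher order they are more restrictive.

\begin{lemma}\label{lem: B}
If $m\ge2$ and $2\le k<d$, then $\dim B\le\dim W-2$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem: bertini}, it suffices to fix $p=[1:0:\cdots:0]$ and show that special forms have codimension at least two among those with $\mult_pg>k$. The latter are spanned by the monomials of degree less than $d-k$ in $x_0$. Put $b=\binom{m+k-1}{k}\ge\binom{m+1}{2}\ge m+1$.

For fixed $\xi$, condition (a) consists of $b$ independent linear equations. Since $[\xi]$ varies in $\P^{m-1}$, it holds in codimension at least $b-(m-1)\ge2$.

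In (b), choose coordinates with $p'=[0:1:0:\cdots:0]$. The condition says that no monomial of $g$ is divisible by $x_1^{d-k}$. If $d=k+1$, then $g=G$ does not involve $x_1$, so (a) holds. If $d\ge k+2$, the condition removes $x_0x_1^{d-1}$ and the $b$ monomials in $x_1,\dots,x_m$ divisible by $x_1^{d-k}$. Since $p'$ varies in $\P^m$, it holds in codimension at least $b+1-m\ge2$.
\end{proof}

\section{Higher-order distance degrees}

Let $k\ge1$ and let $Q$ be transversal to $f(\P^m)$. The map $f$ is the Veronese embedding followed by a generic linear map to $\P^n$, and $n\ge r>m$. It is therefore finite and birational onto its image, and an isomorphism over the smooth locus of the image. So transversality says that the form $\langle f,f\rangle$ defines a smooth hypersurface in $\P^m$. Its derivatives are $2\langle f,\partial_if\rangle$, hence
\begin{equation}\label{eq: T}
f(p)\notin K_p^1\quad\text{for all }p\in\P^m\,.
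\end{equation}
This is all that we use of transversality. Since $K_p\subseteq K_p^1$, we have $\N_p^k(f,Q)=\P(N_p)$ with $N_p\coloneqq\C f(p)\oplus K_p$. Define
\[
Y\coloneqq\{(p,[u])\in\P^m\times\P^n\mid u\in N_p\}\,,\qquad\varphi\colon Y\to\P^n\,,\quad(p,[u])\mapsto[u]\,.
\]

The $r$ homogeneous partial derivatives of $g_u$ of order $k$ define a map of vector bundles
\[
J\colon V\otimes\OO_{\P^m}\longrightarrow\OO_{\P^m}(d-k)^{\oplus r}\,.
\]
In an affine chart with coordinates $t$, Euler's identity expresses them through the derivatives $\partial_t^\alpha g_u$ with $|\alpha|\le k$. The matrix of this relation is triangular, and invertible because $k\le d$. Thus the kernel of $J$ at $p$ is $K_p$. By \eqref{eq: T}, the map $J\circ f$ is injective on every fiber, and we get an exact sequence of vector bundles
\begin{equation}\label{eq: F}
0\longrightarrow\OO_{\P^m}(-d)\xrightarrow{\ J\circ f\ }\OO_{\P^m}(d-k)^{\oplus r}\longrightarrow\FF\longrightarrow0\,.
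\end{equation}

The kernel of $V\to\FF_p$ is $N_p$. So $Y$ is the zero locus of a section of the bundle $\FF\boxtimes\OO_{\P^n}(1)$ of rank $r-1$, and we give it this scheme structure. In affine charts of both factors, its equations are
\begin{equation}\label{eq: local}
\langle u-\lambda f(t),\,\partial^\alpha f(t)\rangle=0\,,\qquad|\alpha|\le k\,,
\end{equation}
with an auxiliary variable $\lambda$. By \eqref{eq: T}, near each point one of these equations can be solved for $\lambda$. Hence $\lambda$ is locally a regular function on $Y$, and $W\subseteq Y$ is cut out by the single equation $\lambda=0$.

\begin{proposition}\label{prop: degree}
The scheme $Y$ is an irreducible variety, and $f\times\mathrm{id}$ maps it birationally onto $\DC_k(f,Q)$. The map $\varphi$ is generically finite onto $\DL_k(f,Q)$, and \eqref{eq: formula} holds.
\end{proposition}
\begin{proof}
Put $s=m+n-r+1$. As $Y$ is locally defined by $r-1$ equations, all its components have dimension at least $s$. By Corollary \ref{cor: W}, the map $J$ is surjective over $X_k^\circ$, so there $Y$ is a projective bundle of dimension $s$. Since $W$ is irreducible of dimension $s-1$, its part over the complement of $X_k^\circ$ has dimension at most $s-2$. The fibers of $Y$ exceed those of $W$ by one dimension, so no component of $Y$ lies over this complement. Thus $Y$ is irreducible. It is reduced, being a generically reduced local complete intersection. The first claim follows because $f$ is birational onto its image.

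On a smooth variety, a zero scheme of the expected codimension represents the top Chern class \cite[Proposition 14.1]{Fulton}. Let $h$ and $H$ be the hyperplane classes of $\P^m$ and $\P^n$. Then $[Y]=\sum_ic_i(\FF)H^{r-1-i}$, and \eqref{eq: F} gives
\[
\int_YH^s=\int_{\P^m}c_m(\FF)=\int_{\P^m}\frac{(1+(d-k)h)^r}{1-dh}=\sum_{i=0}^m\binom{r}{i}(d-k)^id^{m-i}\,.
\]
This number is positive. Hence $\varphi$ is generically finite onto its image, and $\int_YH^s=\deg\varphi\cdot\deg\varphi(Y)$.
\end{proof}

\section{Birationality of the distance correspondence}

In the next two propositions we assume that $2\le k<d$. Both use the fact that {\em a closed subset of $\P^m\times\P^m$ of dimension at least $m$ meets the diagonal.} Indeed, it suffices to consider a subvariety $\Gamma$ of dimension $m$. Let $h_1,h_2$ be the two hyperplane classes. The numbers $\int_\Gamma h_1^ih_2^{m-i}$ are nonnegative, and not all zero since $h_1+h_2$ is ample. Their sum is the intersection number of $\Gamma$ with the diagonal.

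\begin{proposition}\label{prop: higher}
If $m\ge2$, then the fiber of $\varphi$ over a generic point of $\varphi(W)$ is one reduced point. In particular, $\varphi$ is birational onto its image.
\end{proposition}
\begin{proof}
Let $P=(p,[u])\in W\setminus B$. Since $\lambda=0$ at $P$, differentiating \eqref{eq: local} shows that a tangent vector $(\xi,\dot\lambda)$ to the fiber of $\varphi$ at $P$ satisfies
\[
\partial_\xi\partial^\alpha g_u(p)=\dot\lambda\,\langle f(p),\partial^\alpha f(p)\rangle\,,\qquad|\alpha|\le k\,.
\]
For $|\alpha|\le1$ the left-hand side vanishes, because $\mult_pg_u>k\ge2$. So $\dot\lambda=0$ by \eqref{eq: T}. The equations with $|\alpha|=k$ now say that $\partial_\xi G=0$, and $\xi=0$ because (a) fails. Thus $d\varphi$ is injective on the Zariski tangent space of $Y$ at $P$, and $\varphi$ is injective on a Euclidean neighborhood of $P$ in $Y$. Because (b) fails, $P$ is the only point of $W$ over $[u]$. With Lemma \ref{lem: B}, this also gives $\dim\varphi(W)=\dim W$.

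Let $W'$ be the closure of $\varphi^{-1}(\varphi(W))\setminus W$. We claim that $W\cap W'\subseteq B$. Otherwise some $P\in W\setminus B$ is a limit of points $P_i\in Y\setminus W$ such that $\varphi(P_i)=\varphi(P_i')$ with $P_i'\in W$. By compactness, a subsequence of the $P_i'$ converges to a point of $W$ over $\varphi(P)$, which must be $P$. This contradicts the injectivity of $\varphi$ near $P$.

Suppose that an irreducible component $Z$ of $W'$ maps onto $\varphi(W)$. The closed set
\[
\{(p,p')\in\P^m\times\P^m\mid(p,[u])\in W\text{ and }(p',[u])\in Z\text{ for some }[u]\}
\]
then maps onto the first factor, so it meets the diagonal. This means that $Z\cap W\ne\emptyset$. As $W$ is locally cut out in $Y$ by one equation,
\[
\dim(Z\cap W)\ge\dim Z-1\ge\dim W-1\,.
\]
But $Z\cap W\subseteq B$, which contradicts Lemma \ref{lem: B}.

A generic point of $\varphi(W)$ therefore lies outside $\varphi(W')\cup\varphi(B)$, and its fiber is one reduced point. Being proper, $\varphi$ is finite over a Zariski neighborhood of such a point. By Nakayama's lemma it is a closed embedding over a smaller one.
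\end{proof}

For curves, we compare the normal spaces directly.

\begin{proposition}\label{prop: curves}
If $m=1$, then $\varphi$ is birational onto its image.
\end{proposition}
\begin{proof}
By Corollary \ref{cor: W}, the map $J$ is surjective. So the spaces $K_p$ form a vector bundle $K$ of rank $e=n-k$ and degree $-(k+1)(d-k)\le-d$, and $\gamma\colon p\mapsto N_p$ is a morphism to a Grassmannian. The same corollary, for $j=k+1$, shows that $K_p^{k+1}\ne K_p$ for generic $p$, and for all $p$ if $e\ge2$.

At such a point $p$, choose a local section $y(t)$ of $K$ with $y(p)\notin K_p^{k+1}$. Differentiating $\langle y,f^{(i)}\rangle=0$ gives $\langle\dot y,f^{(i)}\rangle=-\langle y,f^{(i+1)}\rangle$ for $i\le k$. At $p$, this is zero for $i<k$ and nonzero for $i=k$. Since $k\ge2$, we obtain
\begin{equation}\label{eq: ydot}
\dot y(p)\in K_p^1\setminus K_p\,.
\end{equation}
By \eqref{eq: T} we have $N_p\cap K_p^1=K_p$. Hence $\dot y(p)\notin N_p$, and $\gamma$ is an immersion at $p$.

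We first show that $N_p=N_{p'}$ for only finitely many pairs $p\ne p'$. Otherwise the equality holds along an irreducible curve $\Gamma\subseteq\P^1\times\P^1$ other than the diagonal. This curve contains a point $(p_0,p_0)$, so $\gamma$ is not an immersion at $p_0$. Therefore $e=1$. After exchanging the factors, we may assume that the two projections of $\Gamma$ have degrees $a\le a'$. On $\Gamma$, the composition
\[
\C f(p)\hookrightarrow N_p=N_{p'}\longrightarrow N_{p'}/\C f(p')\cong K_{p'}
\]
maps a line bundle of degree $-da$ to one of degree $a'\deg K\le-da$. It vanishes at $(p_0,p_0)$, so it is zero. Then $f(p)=f(p')$ in $\P^n$ all along $\Gamma$, although $f$ is birational onto its image. This is a contradiction.

Now let $p$ be generic. By \eqref{eq: T}, the Gram determinant $\langle f,f\rangle\langle\dot f,\dot f\rangle-\langle f,\dot f\rangle^2$ is nonzero at the roots of $\langle f,f\rangle$, so it is nonzero at $p$. The plane spanned by $f(p)$ and $\dot f(p)$ thus meets its orthogonal space $K_p^1$ only in $0$. By \eqref{eq: ydot}, the vectors $\dot f(p)$ and $\dot y(p)$ are linearly independent modulo $N_p$. So are the difference quotients of $f$ and $y$ between $p$ and a nearby point $p'$, and these lie in $N_p+N_{p'}$.

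Hence $N_p\cap N_{p'}$ has codimension at least two in $N_p$ for $p'\ne p$ near $p$, and therefore for all but finitely many $p'$. For the remaining $p'\ne p$ it is a proper subspace, as shown above. The union of all these intersections has dimension less than $\dim N_p$. A generic point of $Y$ is thus alone in its fiber, and $\deg\varphi=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}\label{sec: proof}

\begin{proof}
By Corollary \ref{cor: W}, the space $K_p$ has codimension $r$ in $V$ for generic $p$. Hence $\dim\T_p^k(f)=r-1$. Proposition \ref{prop: degree} gives (1) and shows that $\deg\varphi_{2,k}=\deg\varphi$. Part (2) follows from Propositions \ref{prop: higher} and \ref{prop: curves}.

If $k=d$, then $K_p=\{u\mid g_u=0\}$, so $\P(K_p)=L^\perp$ for all $p$. A point of $\P(N_p)\setminus L^\perp$ spans $\P(N_p)$ together with $L^\perp$. It lies in $\P(N_{p'})$ exactly when $f(p)$ and $f(p')$ have the same projection from $L^\perp$. If $L\cap L^\perp=\emptyset$, this projection is injective on $L$. This proves (3).
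\end{proof}

\begin{remark}\label{rem: low order}
For $k=0$, the normal space is all of $\P^n$ whenever $f(p)\notin Q$, so the fibers of $\varphi_{2,0}$ have dimension $m$. For $k=1$ we have $\dim Y=n$. Then $\DL_1(f,Q)=\P^n$, as is also noted in \cite[Section 1]{DRS}, and \eqref{eq: formula} gives $\deg\varphi_{2,1}\ge d^m$. So $\varphi_{2,1}$ is not birational when $d>1$.
\end{remark}

\begin{remark}
For $n=\binom{m+d}{d}-1$, a generic $f$ is the Veronese embedding up to a change of coordinates in $\P^n$. Since Theorem \ref{thm: main} allows every transversal quadric, it also yields the last assertion of \cite[Theorem 1.2]{DRS} for $2\le k<d$.
\end{remark}

\end{document}
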